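\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\E}{\mathscr E}
\newcommand{\J}{\mathscr J}
\newcommand{\D}{\mathcal D}
\newcommand{\Cy}{\mathcal C}
\newcommand{\mthree}{\mathbb M^{3\times3}}
\newcommand{\lfl}{\lambda_{f\!\ell}}
\newcommand{\We}{W_{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
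\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Liquid filled elastomers at finite strain]{Liquid Filled Elastomers at Finite Strain: Elastic Enhancement and its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small liquid droplets can stiffen an elastomer because surface tension keeps them round. We study whether this effect survives at finite strain. For a polyconvex energy of the principal invariants with at least Mooney--Rivlin growth, a large surface tension raises the effective energy above that of the pure elastomer. This holds at any prescribed strain, at any volume fraction, and for any separated arrangement of droplets. The growth exponent of the cofactor is sharp. Below it, and in particular for a neo-Hookean elastomer, there is a stretch beyond which dilute droplets soften the material however large the surface tension is. For a Mooney--Rivlin elastomer, the surface tension needed for enhancement grows exponentially with the stretch.
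\end{abstract}

\maketitle

\section{Introduction}

A liquid has no shear stiffness, so classical composite theory predicts that droplets weaken the solid that hosts them. The experiments of Style et al.\ \cite{St} showed that the opposite happens when the droplets are small and the solid is soft. The effect was attributed to surface tension through a dilute computation in linear elasticity \cite{SWD}, later extended by mean field approximations \cite{MSW} and by numerical homogenization \cite{GLLP}.

Elastomers, however, are used at large strains. Ghosh and Lopez-Pamies \cite{GLP} formulated the homogenization problem for liquid filled elastomers in finite elasticity and studied it numerically. Experiments on highly deformed droplets are reported in \cite{Mo}. On the rigorous side, Casado D\'iaz, Francfort, Lopez-Pamies and Mora \cite{CFLM} linearized a regularized version of the model (see also \cite{KM}) and homogenized the linear system. They then proved \emph{elastic enhancement}, meaning that the composite stores more energy than the pure elastomer, for axisymmetric shears in the dilute limit. They expect enhancement to be a general fact once the surface tension is large and the bulk modulus of the liquid is larger still. We are not aware of any rigorous result on this question for the nonlinear model, which is the object of the present paper.

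In mechanical terms, the answer depends on how the elastomer resists the stretching of area elements. Consider the incompressible energies
\begin{equation}\label{eq.Wq}
W_q(F):=C_1(|F|^2-3)+C_2(|\cof F|^q-3^{q/2}),\qquad \det F=1,
\end{equation}
with $C_1,C_2>0$ and $q\ge1$. We prove that \emph{a large surface tension produces enhancement at every strain and for every arrangement of droplets if and only if $q\ge2$}. For $q<2$, and for the neo-Hookean energy $C_2=0$, dilute droplets soften the material beyond a stretch that does not depend on the surface tension. For the Mooney--Rivlin energy $q=2$, the logarithm of the surface tension that is needed at a large uniaxial stretch $\lambda$ is of exact order $C_1\lambda/C_2$.

Our first result, Theorem~\ref{thm.enh}, establishes enhancement for polyconvex energies of the invariants, compressible or not. The threshold does not depend on the number, the positions or the volume fraction of the droplets, as long as they keep a given relative separation. Theorem~\ref{thm.MR} makes it quantitative in the Mooney--Rivlin case. As in Ponte Casta\~neda's bound for composites \cite{PC}, which rests on Ball's polyconvexity \cite{Ba}, we bound the energy from below by a null Lagrangian. The difficulty is that the area of a droplet does not control the integral of the deformation gradient over it, since a thin spike may be long and have almost no area. The main tool is a trace inequality, Proposition~\ref{prop.trace}, showing that such spikes are expensive for the square of the cofactor. Its proof treats the cross sections of the spikes as vortices of the inverse deformation. It combines the quantitative isoperimetric inequality of Fusco and Julin \cite{FJ} with the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. The latter was brought to cavitation problems by Henao and Serfaty \cite{HS}.

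Our second result, Theorem~\ref{thm.soft}, shows that spikes do destroy enhancement. We deform a droplet into a ball with two long thin spikes, using the potential flow past a sphere and its drift function \cite{Da}. Straight spikes have an energy that is logarithmic in their radius, and this gives the exponential threshold. When $q<2$ the logarithm is removed by folding the spikes into a curve of von Koch type. Singular deformations of a different kind were known to have finite neo-Hookean energy \cite{CDL}.

\medskip

We close with some notation. The dot and the norm on matrices are the Frobenius ones, $(e_1,e_2,e_3)$ is the canonical basis, and $t_+:=\max\{t,0\}$. The open ball of center $x$ and radius $r$ is $B_r(x)$, with $B_r:=B_r(0)$ and $B:=B_1$. The letters $c,C$ denote positive constants that may change from line to line. A \emph{null Lagrangian} is a function on $\mthree$ of the form
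\begin{equation}\label{eq.L}
L(G)=A\cdot G+M\cdot\cof G+b\det G+d.
\end{equation}
It satisfies $\int_\Om L(\nabla y)\,dx=|\Om|L(F)$ for Lipschitz maps with $y=Fx$ on $\p\Om$. Finally we set
\begin{equation}\label{eq.av}
\av A:=\frac1{|B|}\int_{\p B}|Ax|\,d\Ha\le\sqrt3\,|A|.
\end{equation}
This quantity only depends on the singular values of $A$. The inequality is that of Cauchy--Schwarz, and it is strict unless $A^TA$ is a multiple of $I$.

\section{The nonlinear formulation}

\subsection{Setting}
A \emph{sample} is a bounded Lipschitz domain $\Om\subset\R^3$ together with finitely many balls $B^i=B_{a_i}(x_i)$ filled with liquid. It is \emph{$\kappa$-separated}, for $\kappa>0$, if the balls $B_{(1+\kappa)a_i}(x_i)$ are pairwise disjoint and contained in $\Om$. The volume fraction of the liquid is $\theta:=\sum_i|B^i|/|\Om|$.

A \emph{deformation} is a bi-Lipschitz embedding $y:\ol\Om\to\R^3$ with $\det\nabla y>0$ a.e. Its energy is that of \cite[Section~2]{CFLM}, normalized so as to vanish at the identity:
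\begin{gather*}
\E(y):=\int_{\Om\setminus\bigcup_iB^i}W(\nabla y)\,dx+\sum_i\J_i(y),\\
\J_i(y):=\gamma\big(\Ha(y(\p B^i))-4\pi a_i^2\big)-\frac{2\gamma}{a_i}|B^i|(J_i-1)+\frac{\lfl}2|B^i|(J_i-1)^2 .
\end{gather*}
Here $J_i:=|y(B^i)|/|B^i|$, $\gamma\in(0,\infty)$ is the surface tension, $2\gamma/a_i$ is the initial Laplace pressure, and $\lfl$ is the bulk modulus of the liquid. We assume throughout that
\begin{equation}\label{eq.lfl}
3\gamma/a_i\le\lfl\le+\infty\quad\text{for all }i.
\end{equation}
The value $\lfl=+\infty$ stands for the constraint $J_i=1$. The \emph{effective energy} of the sample is
$$
\We(F):=\frac1{|\Om|}\inf\big\{\E(y):\ y\text{ is a deformation, } y(x)=Fx\text{ on }\p\Om\big\},
$$
and enhancement at the strain $F$ means that $\We(F)>W(F)$.

\begin{remark}\label{rem.hom}
The effective energy is unchanged when the sample and $\gamma$ are multiplied by the same factor, which is the scaling of \cite{CFLM}. The periodic composite studied there has a ball of radius $a<1/2$ at the center of each unit cube. The samples $(0,k)^3$, $k\in\mathbb N$, then share the same $\kappa$ and $\theta$. The infimum over $k$ of their effective energies is the homogenized energy in the sense of the multi-cell formula \cite{Br,Mu}. Our bounds do not depend on $k$, so they hold for that energy as well.
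\hfill\P
\end{remark}

The stored energy $W:\mthree\to[0,+\infty]$ satisfies $W(I)=0$. We consider the following assumptions.
\begin{itemize}
\item[(i)] $W(F)=\Psi(|F|,|\cof F|,\det F)$, where $\Psi:\R^3\to(-\infty,+\infty]$ is convex and nondecreasing in its first two variables, and $\{\Psi<+\infty\}$ is open in its affine hull.
\item[(ii)] Either $W(F)=+\infty$ whenever $\det F\ne1$ (incompressible case), or $W$ is differentiable at $I$, $W(F)=+\infty$ if $\det F\le0$, and $W(F)\to+\infty$ as $\det F\to0^+$ (compressible case).
\item[(iii)] For some $c_0>0$ and all $F$ with $\det F>0$,
$$W(F)\ge c_0\Big(|F|^2+\frac{|\cof F|^2}{\det F}\Big)-\frac1{c_0}.$$
\end{itemize}

\begin{remark}
The energies \eqref{eq.Wq}, extended by $+\infty$, always satisfy (i) and (ii). They satisfy (iii) when $C_2>0$ and $q\ge2$. Since $|\cof F|\le|F|^2$, all three assumptions also hold for the incompressible models of Gent, Arruda--Boyce and Fung. A compressible example is
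$$
C_1(|F|^2-3)+C_2\Big(\frac{|\cof F|^2}{\det F}-3\Big)-(2C_1+C_2)\log\det F+C_3(\det F-1)^2
$$
with $C_1,C_2,C_3>0$.
\hfill\P
\end{remark}

\subsection{Droplets with small energy}\label{sec.drop}
By scaling it is enough to look at the droplet $B$. Let $y$ be a deformation of $\ol B_{1+\kappa}$, let $g:=y^{-1}$, and set
$$
K:=y(B),\quad J:=\frac{|K|}{|B|},\quad
\D:=\Ha(\p K)-4\pi J^{2/3}+(J-1)^2,\quad \omega:=\sqrt\D+\D .
$$
Both $K$ and its complement have positive lower density at every point of $\p K$. Thus $\p K$ agrees with the reduced boundary up to an $\Ha$-null set \cite[Theorem~3.61]{AFP}. We denote its outer normal by $\nu$. The isoperimetric inequality gives $\D\ge(J-1)^2$.

The inequality $\frac34J^{2/3}+\frac14J^2\ge J$ can be written as $3(J^{2/3}-1)-2(J-1)\ge-(J-1)^2$. Together with \eqref{eq.lfl}, it shows that the energy of the droplet satisfies
\begin{equation}\label{eq.JD}
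\J(y)\ge\gamma\big(\Ha(\p K)-4\pi J^{2/3}\big)+|B|\Big(\frac\lfl2-\gamma\Big)(J-1)^2\ge\gamma\D .
\end{equation}

\begin{lemma}\label{lem.round}
There is a point $z_0$ such that, for all $\eta\in(0,1/2]$ and all Lipschitz functions $\varphi$ on $\p B$,
\begin{gather}
\Ha\big(\p K\setminus B_{1+\eta}(z_0)\big)\le C\omega/\eta,\label{eq.out}\\
\Big|\int_{\p K}\varphi(\nu)\,d\Ha-\int_{\p B}\varphi\,d\Ha\Big|\le C\|\varphi\|_{W^{1,\infty}}\,\omega,\label{eq.normal}
\end{gather}
where $C$ is universal.
\end{lemma}

\begin{proof}
If $\D\ge1/4$, then $\Ha(\p K)+4\pi\le C\D$ and both claims follow. Otherwise $|J-1|\le1/2$. We use \cite[Theorem~1.1]{FJ}: if $|B_r|=|K|$, there is a center $z_0$, which we take as the origin, such that with $\hat z:=z/|z|$
$$
\frac{|K\Delta B_r|^2}{r^6}+\frac1{r^2}\int_{\p K}|\nu-\hat z|^2\,d\Ha\le\frac C{r^2}\big(\Ha(\p K)-4\pi r^2\big).
$$
Hence $|K\Delta B|$, $|\Ha(\p K)-4\pi|$ and $\int_{\p K}|\nu-\hat z|\,d\Ha$ are all at most $C\sqrt\D$.

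Let $\zeta(z):=(1-\big||z|-1\big|/\eta)_+$ and $X:=\zeta\,\varphi(\hat z)\hat z$. Since $|\dive X|\le C\|\varphi\|_\infty/\eta$, the divergence theorem on $K$ and on $B$ gives
$$
\Big|\int_{\p K}X\cdot\nu\,d\Ha-\int_{\p B}\varphi\,d\Ha\Big|\le C\|\varphi\|_\infty\sqrt\D/\eta .
$$
Taking $\varphi=1$ we obtain $\int_{\p K}(1-\zeta\,\hat z\cdot\nu)\,d\Ha\le C\sqrt\D/\eta$. The integrand is nonnegative and equals $1$ outside $B_{1+\eta}$, which proves \eqref{eq.out}. For \eqref{eq.normal}, take $\eta=1/2$ and note that
$|\varphi(\nu)-X\cdot\nu|\le C\|\varphi\|_{W^{1,\infty}}(|\nu-\hat z|+1-\zeta\,\hat z\cdot\nu)$.
\end{proof}

A change of variables and the divergence theorem give
\begin{equation}\label{eq.cofid}
\int_B\cof\nabla y\,dx=\int_K(\nabla g)^T\,dz=\int_{\p K}\nu\otimes g\,d\Ha .
\end{equation}
Since $|g|=1$ on $\p K$, we deduce from \eqref{eq.normal} that, for every $M\in\mthree$,
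\begin{equation}\label{eq.cof}
\int_BM\cdot\cof\nabla y\,dx\le\int_{\p K}|M^T\nu|\,d\Ha\le|B|\av M+C|M|\omega .
\end{equation}

\section{Elastic enhancement at finite strain}

We can now state the enhancement theorems.

\begin{theorem}\label{thm.enh}
Assume {\rm(i)--(iii)}. Let $\kappa\in(0,1]$ and let $\mathcal K$ be a compact subset of $\{0<W<+\infty\}$. There exist $\Gamma,c>0$, depending only on $W$, $\mathcal K$ and $\kappa$, such that every $\kappa$-separated sample with $\gamma/a_i\ge\Gamma$ for all $i$ satisfies
$$
\We(F)\ge(1+c\,\theta)\,W(F)\qquad\text{for all }F\in\mathcal K .
$$
\end{theorem}

For the Mooney--Rivlin energy, whose shear modulus is $\mu:=2(C_1+C_2)$, the threshold is explicit and remains bounded near the rotations.

\begin{theorem}\label{thm.MR}
Let $W=W_2$ with $C_1,C_2>0$, and let $\kappa\in(0,1]$. There exist a universal $c>0$ and a constant $C_\kappa$, depending only on $\kappa$, with the following property. If $\det F=1$, the sample is $\kappa$-separated, and
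\begin{equation}\label{eq.thr}
\frac{\gamma}{\mu a_i}\ge C_\kappa|F|^{10}\exp\Big(C_\kappa\frac{C_1}{C_2}|F|\Big)\qquad\text{for all }i,
\end{equation}
then $\We(F)\ge(1+c\,\theta)W(F)$.
\end{theorem}

\subsection{A trace inequality}
We keep the notation of Subsection~\ref{sec.drop}. If $K$ is a unit ball with center $z_0$, then
\begin{equation}\label{eq.ball}
\int_BA\cdot\nabla y\,dx=\int_{\p B}(y-z_0)\cdot Ax\,d\Ha\le|B|\av A .
\end{equation}
We need a version of \eqref{eq.ball} for droplets that are only known to have a small deficit $\D$. For $\Lambda,N\ge1$ and $\det G>0$, set
$$
R_{\Lambda,N}(G):=\Big(\frac{|\cof G|^2}{\Lambda\det G}+|G|-N\det G\Big)_+ .
$$

\begin{proposition}\label{prop.trace}
Let $\kappa,\eta\in(0,1]$. There exists $C_*=C_*(\kappa,\eta)\ge1$ such that
$$
\int_BA\cdot\nabla y\,dx\le(1+\eta)|B|\av A+C_*|A|\Big(Ne^{2\Lambda}\omega+\int_{B_{1+\kappa}\setminus B}R_{\Lambda,N}(\nabla y)\,dx\Big)
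$$
for every deformation $y$ of $\ol B_{1+\kappa}$, every $A\in\mthree$ and all $\Lambda,N\ge1$.
\end{proposition}

The proof uses the ball construction \cite{Je,Sa} in the form given in \cite[Chapter~4]{SS}. Start with finitely many closed discs in the plane whose radii add up to $r_0$. Dilate them about their centers at unit exponential rate. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of theirs. This yields finite families $\mathcal Q(s)$, $s\ge0$, of disjoint closed discs with total radius $e^sr_0$. Their unions $U(s)$ increase with $s$ and contain the initial discs. Integrating in polar coordinates between merging times, we have
\begin{equation}\label{eq.balls}
\int_0^\Lambda\sum_{Q\in\mathcal Q(s)}\rad(Q)\int_{\p Q}\phi\,d\mathcal H^1\,ds\le\int_{U(\Lambda)\setminus U(0)}\phi\,d\Ha
\end{equation}
for every Borel function $\phi\ge0$.

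\begin{proof}[Proof of Proposition~\ref{prop.trace}]
Constants in this proof depend on $\kappa$ and $\eta$ only. We set $\eta':=\eta/3$, translate $y$ so that $z_0=0$ in Lemma~\ref{lem.round}, and denote by $\mathcal R$ the expression that multiplies $C_*|A|$ in the statement. The first two steps show that
\begin{equation}\label{eq.onedir}
\int_{\p B}(y\cdot e)f\,d\Ha\le(1+\eta')\int_{\p B}|f|\,d\Ha+C\|f\|_{C^1}\,\mathcal R
\end{equation}
for every unit vector $e$ and every $f\in C^\infty(\p B)$ with zero mean.

\medskip
\noindent{\sf Step 1: Slicing.}
After a rotation of the target, $e=e_3$. Let $\Pi_t:=\{z_3=t\}$ and
$$
j(t):=\int_{\p B\cap\{y_3>t\}}f\,d\Ha .
$$
Since $f$ has zero mean, $\int_{\p B}\phi(y_3)f\,d\Ha=\int_\R\phi'j\,dt$ for every Lipschitz function $\phi$. We apply this to the identity and to its truncation at $\pm(1+\eta')$, and obtain
\begin{equation}\label{eq.trunc}
\int_{\p B}y_3f\,d\Ha\le(1+\eta')\int_{\p B}|f|\,d\Ha+\int_{\{|t|>1+\eta'\}}|j(t)|\,dt .
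\end{equation}
Let $V$ be the gradient of a harmonic function in $B$ with normal derivative $f$. Then $V$ is smooth on $\ol B$, $\dive V=0$, and $\|V\|_\infty\le C\|f\|_{C^1}$ by Schauder estimates. Further,
$$
\int_{\p B}\phi(y_3)f\,d\Ha=\int_B\phi'(y_3)\nabla y_3\cdot V\,dx=\int_K\phi'(z_3)\,V(g)\cdot(\p_1g\times\p_2g)\,dz .
$$
Therefore, for a.e.\ $t$,
\begin{equation}\label{eq.flux}
j(t)=\int_{K\cap\Pi_t}V(g)\cdot(\p_1g\times\p_2g)\,d\Ha .
\end{equation}

We extend $g$ outside $K$ by folding the shell back into the ball. Set $\Theta(x):=x$ in $B$, and $\Theta(x):=\kappa^{-1}(1+\kappa-|x|)\,x/|x|$ in $\ol B_{1+\kappa}\setminus B$. Define $w:=\Theta\circ g$ on $y(B_{1+\kappa})$ and $w:=0$ elsewhere. Then $w:\R^3\to\ol B$ is Lipschitz and $w=g$ on $K$. Almost everywhere outside $K$ we have
\begin{equation}\label{eq.rho}
\frac{|\nabla w|^2}\Lambda+|\p_1w\times\p_2w|\le C\varrho,\qquad
\varrho:=\Big(\frac{|\nabla g|^2}\Lambda+|\cof\nabla g|\Big)\mathbf 1_{y(B_{1+\kappa}\setminus B)} .
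\end{equation}
Since $|\nabla g|=|\cof\nabla y|/\det\nabla y$ and $|\cof\nabla g|=|\nabla y|/\det\nabla y$ at corresponding points,
\begin{equation}\label{eq.cv}
\int_{\R^3}(\varrho-N)_+\,dz=\int_{B_{1+\kappa}\setminus B}R_{\Lambda,N}(\nabla y)\,dx .
\end{equation}

\medskip
\noindent{\sf Step 2: The estimate on a slice.}
Let $Q$ be a disc in $\Pi_t$. As $V$ is a curl on $\ol B$, the flux $\int_QV(w)\cdot(\p_1w\times\p_2w)\,d\Ha$ only depends on the closed curve $w|_{\p Q}$. We may thus replace $w$ by the cone over this curve with vertex at one of its points. The cone lies in $\ol B$, and its area is at most the square of the length of the curve. By Cauchy--Schwarz,
\begin{equation}\label{eq.iso}
\Big|\int_QV(w)\cdot(\p_1w\times\p_2w)\,d\Ha\Big|\le2\pi\|V\|_\infty\rad(Q)\int_{\p Q}|\p_\tau w|^2\,d\mathcal H^1 .
\end{equation}

Set $\ell(t):=\mathcal H^1(\p K\cap\Pi_t)$. Fix $t$ such that $\ell(t)<\infty$, \eqref{eq.flux} holds, and \eqref{eq.rho} holds $\Ha$-a.e.\ on $\Pi_t\setminus K$. Almost every $t$ has these properties. Given $r_0>\ell(t)$, cover the compact set $\p K\cap\Pi_t$ by finitely many discs of total radius $r_0$ and run the ball construction. The set $\Pi_t\setminus U(0)$ is connected, unbounded and disjoint from $\p K$. Hence $K\cap\Pi_t\subset U(0)$. By \eqref{eq.balls} there is $s\in(0,\Lambda)$ such that
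$$
\sum_{Q\in\mathcal Q(s)}\rad(Q)\int_{\p Q}|\p_\tau w|^2\,d\mathcal H^1\le\frac1\Lambda\int_{U(\Lambda)\setminus K}|\nabla w|^2\,d\Ha .
$$
Write the integral in \eqref{eq.flux} as the flux through $U(s)$ minus the flux through $U(s)\setminus K$. From \eqref{eq.iso} and \eqref{eq.rho} we get
$$
|j(t)|\le C\|f\|_{C^1}\int_{U(\Lambda)}\varrho\,d\Ha\le C\|f\|_{C^1}\Big(\pi Ne^{2\Lambda}r_0^2+\int_{\Pi_t}(\varrho-N)_+\,d\Ha\Big).
$$
If $\ell(t)\le1$ we let $r_0\searrow\ell(t)$. If $\ell(t)>1$ we use instead that $|j(t)|\le4\pi\|f\|_\infty$. In both cases
$$
|j(t)|\le C\|f\|_{C^1}\Big(Ne^{2\Lambda}\ell(t)+\int_{\Pi_t}(\varrho-N)_+\,d\Ha\Big).
$$
The coarea formula and \eqref{eq.out} give $\int_{\{|t|>1+\eta'\}}\ell\,dt\le C\omega$. In view of \eqref{eq.trunc} and \eqref{eq.cv}, this proves \eqref{eq.onedir}.

\medskip
\noindent{\sf Step 3: Conclusion.}
There exist finitely many unit vectors $u_k$ and odd, positively $1$-homogeneous functions $\varphi_k\in C^\infty(\R^3\setminus\{0\})$, depending only on $\eta$, such that
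$$
\xi=\sum_k\varphi_k(\xi)u_k,\qquad\sum_k|\varphi_k(\xi)|\le(1+\eta')|\xi| .
$$
Indeed, take an even smooth partition of unity $(\chi_m)$ on the sphere, with $\chi_m$ supported within distance $\eta'/2$ of a pair of unit vectors $\pm n_m$. Then expand $\chi_m(\xi/|\xi|)\xi$ in an orthonormal basis containing $n_m$.

By continuity we may assume that $A$ is invertible. The functions $f_k(x):=\varphi_k(Ax)$ are smooth and odd on $\p B$, with $\|f_k\|_{C^1}\le C|A|$. By \eqref{eq.onedir},
$$
\int_BA\cdot\nabla y\,dx=\sum_k\int_{\p B}(y\cdot u_k)f_k\,d\Ha\le(1+\eta')^2|B|\av A+C|A|\mathcal R .
$$
Since $(1+\eta')^2\le1+\eta$, the proof is complete.
\end{proof}

\subsection{Lower bounds through null Lagrangians}
We define the \emph{margin} of the null Lagrangian \eqref{eq.L} as
$$
\beta:=-\big(\av A+\av M+b+d\big).
$$

\begin{proposition}\label{prop.crit}
Let $L$ have margin $\beta>0$. Assume that $\kappa,\eta\in(0,1]$ and $\Lambda,N\ge1$ satisfy
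\begin{equation}\label{eq.crit}
\eta\av A\le\beta/4,\qquad C_*|A|R_{\Lambda,N}(G)\le W(G)-L(G)\quad\text{whenever }\det G>0 .
\end{equation}
Set $S:=C_*|A|Ne^{2\Lambda}+|M|+|b|$. There is a universal $C$ such that, in every $\kappa$-separated sample with $\gamma/a_i\ge C(S+S^2/\beta)$ for all $i$, every deformation satisfies
\begin{equation}\label{eq.lower}
\E(y)\ge\int_\Om L(\nabla y)\,dx+\frac\beta2\,\theta\,|\Om| .
\end{equation}
\end{proposition}

\begin{proof}
Rescale $B^i$ to $B$, so that its surface tension becomes $\gamma/a_i$. Proposition~\ref{prop.trace}, \eqref{eq.cof}, the bound $|J-1|\le\omega$ and \eqref{eq.crit} yield
$$
\int_BL(\nabla y)\,dx\le-\frac34\beta|B|+CS\omega+\int_{B_{1+\kappa}\setminus B}(W-L)(\nabla y)\,dx .
$$
By Young's inequality, $CS\omega\le\frac14\beta|B|+C(S+S^2/\beta)\D$, and the last term is at most $\J(y)$ by \eqref{eq.JD}. We scale back and sum over $i$. The shells are disjoint and $W\ge L$, so \eqref{eq.lower} follows.
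\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.enh}]
We construct a null Lagrangian that touches $W$ at $F$ and apply Proposition~\ref{prop.crit}.

\medskip
\noindent{\sf Step 1: The margin is positive.}
Let $\iota(G):=(|G|,|\cof G|,\det G)$. By (i), $\Psi$ is locally Lipschitz on its domain. So for each $F\in\mathcal K$ it has a subgradient $\alpha$ at $\iota(F)$ with $|\alpha|\le C$. Monotonicity gives $\alpha_1,\alpha_2\ge0$. With $d:=W(F)-\alpha\cdot\iota(F)$ we have $\tilde L:=\alpha\cdot\iota+d\le W$. Define $L$ by \eqref{eq.L} with
$$
A:=\alpha_1\frac F{|F|},\qquad M:=\alpha_2\frac{\cof F}{|\cof F|},\qquad b:=\alpha_3 .
$$
Then $L\le\tilde L\le W$ and $L(F)=W(F)$. The margin
$$
\beta=\big(\sqrt3|A|-\av A\big)+\big(\sqrt3|M|-\av M\big)-\tilde L(I)
$$
is a sum of three nonnegative terms, by \eqref{eq.av} and because $\tilde L(I)\le W(I)=0$.

Suppose that $\beta=0$. Then $\tilde L(I)=0$, and either $\alpha_1=\alpha_2=0$ or $F$ is a multiple of a rotation. In both cases $W(F)=\phi(\det F)$, where
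$$
\phi(t):=\tilde L(t^{1/3}I)=\sqrt3\,\alpha_1t^{1/3}+\sqrt3\,\alpha_2t^{2/3}+\alpha_3t+d
$$
is concave and $\phi(1)=0$. In the incompressible case this gives $W(F)=0$. In the compressible case $\phi(t)\le W(t^{1/3}I)=o(|t-1|)$, so $\phi'(1)=0$ and $\phi\le0$. Both conclusions contradict $W(F)>0$, and thus $\beta>0$. The pairs $(F,\alpha)$ under consideration form a compact set on which $\beta$ is continuous. Hence $\beta\ge\beta_0>0$ for all of them.

\medskip
\noindent{\sf Step 2: Choice of the parameters.}
Let $C_L\ge1$ bound the coefficients of all these null Lagrangians. Fix $\eta\in(0,1]$ with $\sqrt3\,C_L\eta\le\beta_0/4$, and then $\Lambda\ge1$ with $C_*C_L/\Lambda\le c_0/4$. Apply (iii) to $W/2$, and use $|\cof G|\le\e|\cof G|^2/\det G+\e^{-1}\det G$ with a small $\e$. This gives
$$
W(G)-L(G)-C_*C_L\Big(\frac{|\cof G|^2}{\Lambda\det G}+|G|\Big)\ge\frac12W(G)-C(1+\det G).
$$
By (ii) the right-hand side is nonnegative when $\det G$ is small. It is therefore at least $-C_*C_LN\det G$ for all $G$, provided that $N$ is large. Since $W\ge L$, condition \eqref{eq.crit} holds with parameters that do not depend on $F\in\mathcal K$. For $\Gamma$ large, \eqref{eq.lower} gives $\We(F)\ge W(F)+\beta_0\theta/2$. We conclude because $W$ is bounded on $\mathcal K$.
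\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.MR}]
After rotating the sample and the target, we may assume that $F=\exp E$ with $E$ diagonal and traceless. Set $H:=\cof F=\exp(-E)$. The universal constant $\e_0>0$ is fixed in Step~2.

\medskip
\noindent{\sf Step 1: The case $|E|\ge\e_0$.}
Take $A:=2C_1F$, $M:=2C_2H$, $b:=0$ and $d:=-C_1(|F|^2+3)-C_2(|H|^2+3)$. For $\det G=1$ we have
$$
W(G)-L(G)=C_1|G-F|^2+C_2|\cof G-H|^2 .
$$
By \eqref{eq.av},
$$
\beta\ge C_1(|F|-\sqrt3)^2+C_2(|H|-\sqrt3)^2\ge c\,(C_1|F|^2+C_2|H|^2).
$$
Thus $\beta\ge cW(F)$ and $\beta\ge c\mu$, and the first condition in \eqref{eq.crit} holds with a universal $\eta$. Let $\Lambda:=1+4C_*C_1|F|/C_2$. Then
\begin{align*}
C_*|A|\,|\cof G|^2/\Lambda&\le C_2|\cof G-H|^2+2C_*|A||H|^2,\\
C_*|A|\,|G|&\le C_1|G-F|^2+2C_*^2|A||F| .
\end{align*}
So the second condition holds with $N:=2|H|^2+2C_*|F|\le C_\kappa|F|^4$. It follows that $S\le C_\kappa\mu|F|^5e^{2\Lambda}$, and Proposition~\ref{prop.crit} applies under \eqref{eq.thr}.

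\medskip
\noindent{\sf Step 2: The case $|E|\le\e_0$.}
The margin of Step~1 degenerates as $E\to0$, so we use null Lagrangians with $A=0$. Set $w_1(G):=|G|^2-3$, $w_2(G):=|\cof G|^2-3$, and
\begin{gather*}
m_1:=\tfrac74,\quad M_1:=\tfrac{15}4F-2F^3,\qquad m_2:=2,\quad M_2:=2H,\\
L_k(G):=w_k(F)+M_k\cdot(\cof G-H)-2m_k(\det G-1).
\end{gather*}
We claim that $L_k\le w_k$ on the manifold $\{\det G=1\}$. For $k=2$ this is convexity. For $k=1$ we must show that $F$ minimizes $f_F(G):=|G|^2-M_1\cdot\cof G$ on that manifold. It is a critical point, because the derivative in a tangent direction $FX$, with $\tr X=0$, equals $(2F^2+F^{-1}M_1)\cdot X=\frac{15}4\tr X=0$. When $F=I$, the polar decomposition $G=RU$ gives
$$
f_I(G)-f_I(I)=\tfrac18(|U|^2-3)+\tfrac78\big(|U|^2+3-2\tr U^{-1}\big)+\tfrac78\big|(R-I)U^{-1/2}\big|^2 .
$$
The middle term is nonnegative by the classical consequence of Schur's inequality $x^2+y^2+z^2+3(xyz)^{2/3}\ge2(xy+yz+zx)$, for $x,y,z>0$. Hence $I$ is a nondegenerate minimum of $f_I$. Moreover $f_I(G)-f_I(I)\ge c(1+|G|^2)$ outside any given neighborhood of $I$. The difference $f_F-f_I$ is $O(|E|)$ in $C^2$ near $I$, and it is bounded by $C|E||G|^2$ everywhere. For $\e_0$ small, $f_F$ is therefore convex on a fixed coordinate ball containing $F$, and larger than $f_F(F)$ outside it. This proves the claim.

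Next, $M_k=m_k(I+\xi_kE)+O(|E|^2)$ with $\xi_1=-9/7$ and $\xi_2=-1$. The mean of $|Ex|^2-(x\cdot Ex)^2$ over $\p B$ is $|E|^2/5$. Up to errors $O(|E|^3)$ we thus have
$$
w_k(F)=2|E|^2,\quad\av{M_k}-\tr M_k=\tfrac3{10}m_k\xi_k^2|E|^2,\quad M_k\cdot(H-I)=m_k\big(\tfrac12-\xi_k\big)|E|^2 .
$$
Consequently $w_k(F)+\av{M_k}-M_k\cdot H$ equals $-\frac9{35}|E|^2$ for $k=1$ and $-\frac25|E|^2$ for $k=2$, up to $O(|E|^3)$. Both quantities are at most $-|E|^2/4$ if $\e_0$ is small.

Consider a droplet, rescaled to $B$. We use the first inequality in \eqref{eq.cof}, and then \eqref{eq.normal} with $\varphi(\nu):=|M_k\nu|-m_k$, whose Lipschitz norm is $O(|E|)$. Concavity of $J^{2/3}$ gives $\Ha(\p K)-4\pi-2|B|(J-1)\le\D$. Therefore
$$
\int_BL_k(\nabla y)\,dx\le-\tfrac14|B||E|^2+m_k\D+C|E|\omega\le-\tfrac18|B||E|^2+C\D .
$$
Let $L:=C_1L_1+C_2L_2$, so that $L\le W$ and $L(F)=W(F)$. If $\gamma/a_i\ge C\mu$ for all $i$, we obtain from \eqref{eq.JD} that $\E(y)\ge\int_\Om L(\nabla y)\,dx+\mu|E|^2\theta|\Om|/16$. The result follows, since $W(F)\le C\mu|E|^2$.
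\end{proof}

\begin{remark}
The boundary condition is only used to compute $\int_\Om L(\nabla y)\,dx$. Both theorems therefore also hold under periodic boundary conditions on any number of cells.
\hfill\P
\end{remark}

\section{The loss of enhancement under large stretches}

In this section $W=W_q$ is given by \eqref{eq.Wq}, with $C_1>0$, $C_2\ge0$ and $1\le q\le2$. We consider the uniaxial stretch
$$
F:=\diag(\lambda^{-1/2},\lambda^{-1/2},\lambda),\qquad H:=\cof F=\diag(\lambda^{1/2},\lambda^{1/2},\lambda^{-1}).
$$

\begin{theorem}\label{thm.soft}
There exist universal constants $R_0,c>0$, and $\lambda_0$ depending only on $q$ and $C_2/C_1$, with the following property. If $\lambda\ge\lambda_0$ and the sample is $R_0\sqrt\lambda$-separated, then
$$
\We(F)\le\Big(1-\frac\theta{10}\Big)W(F)
$$
in each of the following cases:
\begin{itemize}
\item[(a)] $q<2$ and $\gamma\in(0,\infty)$ is arbitrary;
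\item[(b)] $q=2$, $C_2>0$ and $\gamma/(\mu a_i)\le\exp(c\,C_1\lambda/C_2)$ for all $i$.
\end{itemize}
This holds for every $\lfl$, including $\lfl=+\infty$.
\end{theorem}

\begin{remark}
By (a), the exponent of the cofactor in (iii) cannot be lowered. By (b) and Theorem~\ref{thm.MR} with $\kappa=1$, a dilute Mooney--Rivlin composite with droplets of radius $a$, at a large stretch $\lambda$, is
$$
\text{softer if }\ \log\frac\gamma{\mu a}\le c\,\frac{C_1}{C_2}\lambda,\qquad
\text{stiffer if }\ \log\frac\gamma{\mu a}\ge C\,\frac{C_1}{C_2}\lambda,
$$
with universal $c$ and $C$. The required dilution depends on $\lambda$ but not on $\gamma$. For the periodic composite of Remark~\ref{rem.hom} it reads $a\le c\lambda^{-1/2}$.
\hfill\P
\end{remark}

\begin{remark}
For the neo-Hookean energy the limit $\gamma\to\infty$ is singular. Suppose that each droplet is constrained to remain a ball of the same radius. Then \eqref{eq.ball} and the null Lagrangian in Step~1 of the proof of Theorem~\ref{thm.MR} give $\E(y)\ge|\Om|\big(W(F)+\theta C_1(|F|-\sqrt3)^2\big)$. Exactly spherical droplets thus stiffen the material at every strain, whereas in case (a) no finite surface tension does.
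\hfill\P
\end{remark}

\subsection{A droplet with two spikes}
Replacing a unit ball of elastomer by liquid saves an energy of about $C_1|B|\lambda^2$. We will see that making the elastomer flow around a round droplet costs only a fraction of this amount.

We write $x=(x',x_3)$ for reference points. For deformed points $z=(z',h)$ we set $r:=|z'|$, $s:=r^2$ and $e_r:=(z'/r,0)$. Let $p(h):=(1-h^2)_+$ and $P(h):=\int_0^hp$, so that $\R^3\setminus B=\{s\ge p(h)\}$. To a stream function $\psi(s,h)$ on this set we associate the field
$$
v:=\psi_s\,e_3-\frac{\psi_h}{2r}\,e_r .
$$

\begin{lemma}\label{lem.stream}
There exist $R\ge2$ and a continuous function $\psi$ on $\{s\ge p(h)\}$, even in $h$ and smooth up to the boundary in each of the regions $|h|\le1$ and $|h|\ge1$, such that
\begin{gather*}
\psi(p(h),h)=0,\qquad\psi\le s,\qquad\psi_s\ge c>0,\qquad\psi=s\ \text{ if }s\ge R^2\text{ or }|h|\ge R,\\
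\int_{\R^3\setminus B}|v-e_3|^2\,dz\le\frac34|B| .
\end{gather*}
\end{lemma}

\begin{proof}
The stream function $s(1-|z|^{-3})$ gives the potential flow $v=e_3+\nabla(h/(2|z|^3))$, for which the integral equals $|B|/2$. Let $\xi$ be smooth and nonincreasing, with $\xi=1$ on $[0,1/2]$ and $\xi=0$ on $[1,\infty)$. Set
$$
\psi^0:=s\big(1-|z|^{-3}\xi(|z|/R)\big),\qquad\psi^1:=s-p(h)\,\xi(s-p(h)).
$$
For $\psi^0$ we have $|v-e_3|\le C|z|^{-3}$ uniformly in $R$. By dominated convergence the integral is less than $2|B|/3$ when $R$ is large. For $\psi^1$ the integral is finite, because $\log p$ is integrable on $(-1,1)$. Since $\psi^0_s\ge0$ and $\psi^1_s\ge1$, we can take $\psi:=(1-\e)\psi^0+\e\psi^1$ with $\e>0$ small.
\end{proof}

We fix $\psi$ and $R$ once and for all. In this subsection constants are universal and $\lambda$ is large.

Let $s=\sigma(t,h)$ be the streamline $\psi=t$, for $t\ge0$. The function $\sigma$ is continuous, and smooth up to the boundary on $|h|\le1$ and on $|h|\ge1$. It satisfies $\sigma(0,h)=p(h)$, and $\sigma=t$ if $t\ge R^2$ or $|h|\ge R$. Hence
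\begin{equation}\label{eq.sigma}
c\le\sigma_t\le C,\qquad|\sigma_{tt}|\le C,\qquad t\le\sigma\le p+Ct,\qquad|\sigma_h-p'|\le Ct .
\end{equation}
Define
\begin{equation}\label{eq.tau}
\tau(t,h):=\int_0^h\sigma_t(t,k)\,dk,\qquad\chi(t):=\frac32\int_0^\infty(\sigma(t,k)-t)\,dk .
\end{equation}
The function $\chi$ is smooth and nonnegative, with $\chi(0)=1$ and $\chi=0$ on $[R^2,\infty)$. We have $|\tau-h|+|\tau_t|\le C$, and $\tau=h\pm\frac23\chi'(t)$ for $\pm h\ge R$. The map $(s,h)\mapsto(t,\tau)$ is bi-Lipschitz from $\{s\ge p(h)\}$ onto $\{t\ge0\}$, and its Jacobian is $\psi_s\sigma_t=1$.

We introduce the same coordinates in the reference configuration, through
\begin{equation}\label{eq.ref}
|x'|^2=\lambda t+p(x_3)\chi(t),\qquad\tau=\lambda x_3+P(x_3)\chi'(t).
\end{equation}
The $t$-derivative of the first expression and the $x_3$-derivative of the second both equal $\lambda+p\chi'\in[\lambda/2,3\lambda/2]$. So $(|x'|^2,x_3)\mapsto(t,\tau)$ is bi-Lipschitz from $\{|x'|^2\ge p(x_3)\}$ onto $\{t\ge0\}$, again with Jacobian $1$. For $|x|>1$ we let $y_0(x)$ be the point $z$ that has the same $(t,\tau)$ and the same polar angle as $x$.

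Since $P(\pm1)=\pm2/3$, we have $y_0(x)=Fx$ outside the cylinder
$$
\Cy:=\{|x'|<R\sqrt\lambda,\ |x_3|<1\},\qquad|\Cy|=2\pi R^2\lambda .
$$
This includes all points of the axis with $|x|>1$. Thus $y_0$ is a locally bi-Lipschitz homeomorphism, with $\det\nabla y_0=1$, from $\R^3\setminus\ol B$ onto the complement of $\ol B\cup\{r=0,\ |h|\le\lambda\}$. It maps $\Cy\setminus\ol B$ into $\{r<R,\ |h|<\lambda\}$, and $|y_0-Fx|\le C$.

\begin{lemma}\label{lem.y0}
Almost everywhere in $\Cy\setminus\ol B$, with $r$, $h$, $t$ and $v$ evaluated at $y_0(x)$,
\begin{align}
|\nabla y_0-F|&\le(\lambda+C)|v-e_3|+C+\frac C{\lambda r},\qquad|\nabla(y_0\cdot e_3)|\le C\lambda,\label{eq.G1}\\
|\cof\nabla y_0-H|&\le\frac Cr+\frac{C\lambda}{\sqrt{1+\lambda t}}\,\mathbf 1_{\{|h|\le R\}} .\label{eq.G2}
\end{align}
Let $0<\delta\le\lambda^{-2}$ and $a:=\sqrt{1+\lambda\delta^2}$. Then $r\ge\delta/2$ on $y_0(\Cy\setminus B_a)$, and
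\begin{equation}\label{eq.area}
\Ha\big(y_0(\p B_a)\cap\{|h|\le1\}\big)\le4\pi+C\delta^2,\quad\Ha\big(y_0(\p B_a)\cap\{|h|\ge1\}\big)\le C\lambda\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho:=|x'|$. From \eqref{eq.ref} and $t\le r^2$ we have
\begin{equation}\label{eq.rhob}
\lambda t/2+p(x_3)\le\rho^2\le\lambda r^2+C .
\end{equation}
If $|h|\le R$, then $|x_3|\le C/\lambda$ and so $p(x_3)\ge1/2$.

\medskip
\noindent{\sf Step 1: The gradient.}
Differentiating \eqref{eq.ref} we find $\nabla t=(2x',2x_3\chi)/(\lambda+p\chi')$. Hence
$$
|\nabla t|\le C(r\lambda^{-1/2}+\lambda^{-1}),\qquad|\nabla\tau-\lambda e_3|\le C .
$$
As a function of $(t,\tau)$ and the polar angle, the point $z$ satisfies $\p_\tau z=v$, $|\p_tz|\le C/r$ and $|\p_th|+|\p_\tau h|\le C$. The angular contribution to $\nabla y_0$ has norm $r/\rho$. This ratio is bounded, by \eqref{eq.rhob} and because $r^2\le p(h)+Ct\le2p(x_3)+Ct$. The chain rule now gives \eqref{eq.G1}.

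\medskip
\noindent{\sf Step 2: The cofactor.}
The matrix $\cof\nabla y_0$ is the transpose of the gradient of the inverse map. It is therefore enough to bound $|\nabla_zx_3|+\lambda^{-1}$, $|\nabla_z\rho-\sqrt\lambda\,e_r|$ and $|\rho/r-\sqrt\lambda|$. Since $|\nabla_zt|+|\nabla_z\tau|\le C$, equations \eqref{eq.ref} give $|\nabla_zx_3|\le C/\lambda$ and
$$
2\rho\,\nabla_z\rho=\lambda\nabla_zt+O(1).
$$
If $|h|\le R$, then $\rho^2\ge(1+\lambda t)/2$, so that $|\nabla_z\rho|+\sqrt\lambda\le C\lambda/\sqrt{1+\lambda t}$. Also $\rho/r\le\sqrt\lambda+C/r$, and \eqref{eq.G2} follows. If $|h|\ge R$, then $t=r^2$ and $0\le\rho-\sqrt\lambda\,r\le C$. Hence $|\rho/r-\sqrt\lambda|\le C/r$ and
$$
|\nabla_z\rho-\sqrt\lambda\,e_r|\le\frac{\sqrt\lambda\,(\rho-\sqrt\lambda\,r)+C}\rho\le\frac Cr .
$$

\medskip
\noindent{\sf Step 3: The area.}
In $\Cy$ we have $|x|^2-1=\lambda t+p(x_3)(\chi(t)-1)$, which lies between $\lambda t/2$ and $3\lambda t/2$. So $r^2\ge t\ge2\delta^2/3$ outside $B_a$. On $\p B_a\cap\Cy$, the same identity determines $t$ as a function of $x_3$, with $t+|dt/dx_3|\le C\delta^2$. Along a meridian we thus have $dh/dx_3\ge c\lambda$. By \eqref{eq.sigma}, the image of $\p B_a\cap\Cy$ is a surface of revolution $s=\Sigma(h)$, $|h|<\lambda$, with $|\Sigma-p|+|\Sigma'-p'|\le C\delta^2$.

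Its area element is $\pi\sqrt{4\Sigma+\Sigma'^2}\,dh$. Now $4p+p'^2$ equals $4$ for $|h|<1$ and $0$ for $|h|>1$. The remaining caps $\p B_a\cap\{|x_3|\ge1\}$ are mapped by $F$ onto a set of area at most $C\lambda^{3/2}\delta^2$. This proves \eqref{eq.area}.
\end{proof}

\subsection{Softening}
The terms in $1/r$ in Lemma~\ref{lem.y0} just fail to be square integrable. The next lemma, proved in Appendix~A, remedies this. It folds the axis at all scales, so that thin tubes become longer and hence thinner. We write $\nabla':=(\p_1,\p_2)$.

\begin{lemma}\label{lem.koch}
Let $Z:=\{r\le1,\ 0\le h\le1\}$, let $Z_0:=Z\cap\{r=0\}$, and let $\e>0$. There exists a smooth injective map $\Phi:\R^3\setminus Z_0\to\R^3$ with $\det\nabla\Phi=1$, equal to the identity outside $Z$, such that
$$
|\nabla\Phi|^2\le C_\e r^{-\e}\ \text{ in }Z\setminus Z_0,\qquad\int_Z\frac{|\nabla'\Phi|^2}{r^2}\,dz<+\infty .
$$
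\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.soft}]
Let $\delta$ and $a$ be as in Lemma~\ref{lem.y0}.

\medskip
\noindent{\sf Step 1: The competitor.}
In case (b) we set $y:=y_0$ outside $B_a$.

In case (a) we fix $\e\in(0,1/2)$ with $q(1+\e)<2$, and allow constants to depend on $q$. Choose $l\in[1/(2\lambda),1/\lambda]$ such that $(\lambda-1)/l$ is an integer. The set
$$
T:=\{r\le l,\ 1\le|h|\le\lambda\}
$$
is then tiled by translates of $lZ$. Let $\Phi_T$ be the correspondingly rescaled copy of $\Phi$ on each tile, and the identity outside $T$. By scaling,
\begin{equation}\label{eq.PhiT}
|\cof\nabla\Phi_T|\le Cr^{-\e}\ \text{ in }T,\qquad\int_T|\nabla\Phi_T|^2\,dz\le\frac C\lambda,\qquad\int_T\frac{|\nabla'\Phi_T|^2}{r^2}\,dz\le C\lambda .
\end{equation}
The image of $y_0$ avoids the axis of $T$, so we may set $y:=\Phi_T\circ y_0$ outside $B_a$.

In both cases the formula for $y$ defines a bi-Lipschitz embedding of a neighborhood of $\p B_a$. The Lipschitz Schoenflies theorem \cite[Section~7]{LV} states that the restriction of such an embedding to $\p B_a$ extends to a bi-Lipschitz map of $\ol B_a$ onto the closure of the bounded component of the complement of its image. With this extension, $y$ is a bi-Lipschitz homeomorphism of $\R^3$ that equals $Fx$ outside $B_{2R\sqrt\lambda}$. It preserves volume outside $B_a$, so $|y(B_a)|=|B_a|$. By \eqref{eq.area} and \eqref{eq.PhiT},
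\begin{equation}\label{eq.area2}
\Ha(y(\p B_a))-4\pi a^2\le C\lambda\delta^{1-\e},
\end{equation}
where $\e:=0$ in case (b).

We have $|y-Fx|\le C$ on $\p B_a$, and the area of $y(\p B_a)$ is bounded. The integrals of $\nabla y-F$ and of $\cof\nabla y-H$ over $\R^3$ vanish. Thus the divergence theorem and \eqref{eq.cofid} give
\begin{equation}\label{eq.lin}
\Big|\int_{\R^3\setminus B_a}(\nabla y-F)\,dx\Big|\le C,\qquad\Big|\int_{\R^3\setminus B_a}(\cof\nabla y-H)\,dx\Big|\le C\sqrt\lambda .
\end{equation}
The change in elastic energy due to the droplet is
$$
\Delta:=\int_{\R^3\setminus B_a}\big(W(\nabla y)-W(F)\big)\,dx-|B_a|W(F).
$$
We have $W(F)\ge C_1(\lambda^2-3)$. As $|H|\ge1$, Taylor's formula gives, for all $X\in\mthree$,
$$
|H+X|^q\le|H|^q+q|H|^{q-2}H\cdot X+C\min\{|X|^2,|X|^q\}.
$$
With $X:=\cof\nabla y-H$, we deduce from \eqref{eq.lin} that
\begin{multline}\label{eq.Delta}
\Delta\le C_1\Big(\int_{\Cy\setminus B_a}|\nabla y-F|^2\,dx-|B|\lambda^2+C\lambda\Big)\\
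+C\,C_2\Big(\lambda+\int_{\Cy\setminus B_a}\min\{|X|^2,|X|^q\}\,dx\Big).
\end{multline}
We compute these integrals in the variable $z=y_0(x)$. Since $dz=\pi\sigma_t\,dt\,dh$ after integration in the angle, the square of the last term in \eqref{eq.G2} has integral at most $C\lambda\log\lambda$.

\medskip
\noindent{\sf Step 2: Case (b).}
The integral of $r^{-2}$ over $y_0(\Cy\setminus B_a)$ is at most $C\lambda|\log\delta|$. Lemmas~\ref{lem.stream} and~\ref{lem.y0} therefore give
$$
\int_{\Cy\setminus B_a}|\nabla y-F|^2\,dx\le\frac45|B|\lambda^2+C\lambda+\frac{C|\log\delta|}\lambda,\qquad
\int_{\Cy\setminus B_a}|X|^2\,dx\le C\lambda|\log\delta| .
$$
Take $\delta:=\exp(-c\,C_1\lambda/C_2)$, with $c$ small and universal. For $\lambda$ large we have $\delta\le\lambda^{-2}$. Since $|B|/5>4/5$, \eqref{eq.Delta} yields $\Delta\le-\frac23C_1\lambda^2$. The assumption on $\gamma$ reads $\delta\gamma/a_i\le\mu$.

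\medskip
\noindent{\sf Step 3: Case (a).}
The integral of $r^{-2}$ over $\{r<R,\ |h|<\lambda\}\setminus(B\cup T)$ is at most $C\lambda\log\lambda$. Outside $y_0^{-1}(T)$, the two integral bounds of Step~2 thus hold with $\log\lambda$ in place of $|\log\delta|$.

In $T$ the field $v$ is bounded, because $\psi$ is smooth there and vanishes at $s=0$. By \eqref{eq.G1}, \eqref{eq.G2} and $r\le1/\lambda$, we have on $y_0^{-1}(T)\setminus B_a$
$$
|\nabla y|\le C\lambda|\nabla\Phi_T|+\frac C{\lambda r}|\nabla'\Phi_T|,\qquad|X|\le Cr^{-1-\e}.
$$
By \eqref{eq.PhiT} and the choice of $\e$, the integrals of $|\nabla y-F|^2$ and of $|X|^q$ over that set are at most $C\lambda$. Altogether,
$$
\Delta\le-\tfrac15|B|C_1\lambda^2+C(C_1+C_2)\lambda\log\lambda\le-\tfrac23C_1\lambda^2
$$
for $\lambda\ge\lambda_0$, \emph{uniformly in $\delta$}. We then choose $\delta$ so small that $\delta^{1-\e}\gamma/a_i\le2(C_1+C_2)$ for all $i$.

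\medskip
\noindent{\sf Step 4: Conclusion.}
Let $R_0:=2R$. Consider the deformation of the sample given by
$$
x\mapsto Fx_i+\frac{a_i}a\,y\Big(\frac a{a_i}(x-x_i)\Big)\quad\text{in }B_{R_0\sqrt\lambda\,a_i}(x_i),
$$
and by $Fx$ elsewhere. It satisfies $J_i=1$ for all $i$. By \eqref{eq.area2}, its energy exceeds $|\Om|W(F)$ by at most
$$
\sum_i\Big(\frac{a_i}a\Big)^3\Big(\Delta+C\lambda\delta^{1-\e}\frac\gamma{a_i}\Big)\le-\frac{C_1\lambda^2}2\sum_i\Big(\frac{a_i}a\Big)^3=-\frac{C_1\lambda^2}{2|B_a|}\,\theta\,|\Om| .
$$
As $\lambda\to\infty$, we have $W(F)/(C_1\lambda^2)\to1$ and $2|B_a|\to8\pi/3<10$. The theorem follows.
\end{proof}

\setcounter{equation}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

\section*{Appendix A}

This appendix contains the proof of Lemma~\ref{lem.koch}.

\medskip
\noindent{\sf Step 1: One fold.}
Fix $f\in C_c^\infty(0,1)$ with $f\not\equiv0$ and $|f'|\le1$, and set $k:=\sqrt{1+f'^2}$. Then $1\le k\le2$ and $\int_0^1k^{-1}\,dh<1$. We construct a smooth volume preserving diffeomorphism $\Xi$, equal to the identity outside a compact subset of the interior of $Z$, such that
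\begin{equation}\label{eq.Xi}
\nabla\Xi(0,0,h)\in SO(3)\,\diag\big(k(h)^{-1/2},k(h)^{-1/2},k(h)\big).
\end{equation}

For $u\in[0,1]$ let $k_u:=\sqrt{1+u^2f'^2}$, and consider the planar map
$$
Y_u(z_1,h):=uf(h)e_1+he_3+z_1k_u(h)^{-3/2}\big(e_1-uf'(h)e_3\big).
$$
Its Jacobian $j_u(z_1,h)$ equals $k_u^{1/2}$ at $z_1=0$. For $r_0$ small, the maps
$$
X_u(z):=Y_u(z_1,h)+\frac{z_2}{j_u(z_1,h)}\,e_2
$$
are volume preserving embeddings of the tube $\{r<r_0\}$. We have $X_u(z)=z$ if $u=0$ or $h\notin\operatorname{supp}f$. The part of the tube over $\operatorname{supp}f$ stays in a compact subset of the interior of $Z$, and $X_1$ satisfies \eqref{eq.Xi}.

The velocity field $\p_uX_u\circ X_u^{-1}$ is divergence free. Its flux $2$-form, pulled back by $X_u$, is closed on the tube and vanishes for $h\notin\operatorname{supp}f$. The homotopy formula for the retraction $(z',h)\mapsto(\varsigma z',h)$, $0\le\varsigma\le1$, provides a primitive that is smooth in $u$ and also vanishes for $h\notin\operatorname{supp}f$. Multiply this primitive by a cut-off function of $r$ that equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. Then differentiate and push forward by $X_u$. We obtain a divergence free field, compactly supported in the interior of $Z$, that agrees with the velocity on $X_u(\{r<r_0/2\})$. Its flow at $u=1$ coincides with $X_1$ near the axis, and we take it as $\Xi$.

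\medskip
\noindent{\sf Step 2: Iteration.}
Let $N$ be a large integer. For $i=1,\dots,N$ set $k_i:=k(i/N)$ and
$$
S_i:=\diag(k_i^{-1/2},k_i^{-1/2},k_i),\qquad T_iz:=\frac{k_i}NS_i^{-1}z+\frac{i-1}Ne_3 .
$$
The cylinders $T_iZ\subset Z$ have height $1/N$ and radius $k_i^{3/2}/N\in[1/N,3/N]$. They have disjoint interiors and cover $Z_0$. By \eqref{eq.Xi}, the operator norm of $\nabla\Xi\,S_i^{-1}$ on $T_iZ$ is at most $1+C_0/N$, with $C_0$ independent of $N$.

Let $\Phi_0$ be the identity, and define
$$
\Phi_{n+1}:=\Xi\circ T_i\circ\Phi_n\circ T_i^{-1}\ \text{ on }T_iZ,\qquad\Phi_{n+1}:=\Xi\ \text{ outside }\textstyle\bigcup_iT_iZ .
$$
Each $\Phi_n$ is a smooth volume preserving diffeomorphism, equal to the identity outside a compact subset of the interior of $Z$. Set $Z^0:=Z$ and $Z^{n+1}:=\bigcup_iT_iZ^n$. These sets decrease, and $r\le(3/N)^n$ on $Z^n$. By induction, $\Phi_{n+1}=\Phi_n$ outside $Z^n$. The sequence is thus locally stationary on $\R^3\setminus Z_0$. Its limit $\Phi$ is smooth, injective and volume preserving, and
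\begin{equation}\label{eq.rec}
\nabla\Phi(T_iz)=(\nabla\Xi\,S_i^{-1})\,\nabla\Phi(z)\,S_i\qquad\text{for }z\in Z\setminus Z_0,
\end{equation}
where $\nabla\Xi$ is evaluated at the point $T_i\Phi(z)\in T_iZ$.

If $N\ge C_0$, it follows from \eqref{eq.rec} that $|\nabla\Phi|\le C4^n$ on $Z^n\setminus Z^{n+1}$. Hence $|\nabla\Phi|^2\le Cr^{-\e}$ as soon as $(N/3)^\e\ge16$.

Finally, let $I_n:=\int_{Z\setminus Z^n}|\nabla'\Phi|^2r^{-2}\,dz$, and note that $I_1$ is finite. By \eqref{eq.rec},
$$
|\nabla'\Phi(T_iz)|^2\le(1+C_0/N)^2\,k_i^{-1}\,|\nabla'\Phi(z)|^2,
$$
while the change of variables $T_i$ multiplies $r^{-2}\,dz$ by $1/N$. Therefore
$$
I_{n+1}\le I_1+\Big(1+\frac{C_0}N\Big)^2\Big(\frac1N\sum_{i=1}^N\frac1{k_i}\Big)I_n .
$$
As $N\to\infty$, the factor in front of $I_n$ tends to $\int_0^1k^{-1}\,dh<1$. For $N$ large the sequence $(I_n)$ is thus bounded, which completes the proof.\qed

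\end{document}
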